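\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathscr{C}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\OQ}{\O_\Q^*}
\newcommand{\M}{\mathcal{M}_{(3)}}
\newcommand{\tM}{\widetilde{\mathcal{M}}_{(3)}}
\newcommand{\K}[2]{K_{#1}^{(#2)}}
\newcommand{\Hdr}{H^1_{\textup{dR}}}
\newcommand{\Xloc}{X^{\textup{loc}}}
\newcommand{\acol}{A_{\textup{col}}}
\newcommand{\dd}{\textup{d}}
\newcommand{\dlog}{\operatorname{d\!\log}}
\newcommand{\reg}{\operatorname{reg}_p}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Ltwo}{\textup{L}_2}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\pair}[1]{\left\langle #1\right\rangle}

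\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Monodromy and the syntomic regulator for $K_4$ of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a curve with good reduction over a $p$-adic field. Besser and de Jeu expressed the syntomic regulator on a part of $\K43(C)$, and of $\K43$ of its function field, by means of Coleman integrals of the dilogarithm and of a triple index. We give a short proof of their formulae. It uses no explicit syntomic cocycle for the dilogarithm, and replaces the calculus of triple indices by one derivation on Coleman functions, the sum of the local monodromy operators.
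\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\Cp$ be a complete discretely valued field, with valuation ring $R$ and uniformizer $\pi$. Let $\CC/R$ be a smooth proper curve with geometrically irreducible generic fibre $C$. The syntomic regulator of \cite{Bes00a} is a map
\[
\reg:\K43(\CC)\to\Hdr(C/K),
\]
where $\K nj$ is the part of weight $j$ of $K_n\otimes\Q$. Besser and de Jeu \cite{BdJ12} computed the cup product $\reg(\beta)\cup\omega\in K$ for those $\beta$ that come from a polylogarithmic complex. Our purpose is to prove their formulae in a simpler way.

Let $\O$ be the local ring of $\CC$ at the generic point of the special fibre. Put $\OQ=\O^*\otimes\Q$, and let $\O^\flat$ be the set of $g$ with both $g$ and $1-g$ in $\O^*$. The complex in question \cite{dJ95,BdJ03} is
\[
\M(\O):\quad M_3(\O)\to M_2(\O)\otimes\OQ\to\OQ\otimes\textstyle\bigwedge^2\OQ
\]
in degrees 1, 2 and 3. The space $M_n(\O)$ is spanned by symbols $[g]_n$ with $g\in\O^\flat$, the rule $[g]_2\mapsto(1-g)\otimes g$ defines a linear map on $M_2(\O)$, and
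\[
\dd[g]_3=[g]_2\otimes g,\qquad \dd([g]_2\otimes f)=(1-g)\otimes(g\wedge f).
\]
Imposing the relations $[g]_n+(-1)^n[1/g]_n=0$ gives a quotient complex $\tM(\O)$, with middle term $\widetilde M_2(\O)\otimes\OQ$ and the same $H^2$. There are analogous complexes for fields. The construction provides a map
\begin{equation}\label{kmap}
H^2(\M(\O))\to\K43(\O),
\end{equation}
which is canonical up to a universal sign \cite[\S2.1]{BdJ12}. The formulae below refer to one of the two choices, which we fix in Theorem~\ref{key}.

The regulator of an element of $\K43(\O)$ lies in $\Hdr(U)$ for a wide open space $U\subset C$. Composing with the unique Frobenius equivariant retraction onto the cohomology of $C$ extends $\reg$ to a map $\K43(\O)\to\Hdr(C/K)$. For $\alpha$ in $H^2(\M(\O))$ we write $\reg(\alpha)$ for the regulator of its image under \eqref{kmap}.

\begin{notation}\label{nf}
If $k\subset K$ is a number field, we put $R'=R\cap k$ and consider a smooth proper curve $\CC'/R'$ with $\CC=\CC'\otimes_{R'}R$. We define $C'$ and $\O'$ as we did $C$ and $\O$. The map $\partial_1$ from $M_2(\O')\otimes\O_\Q^{\prime*}$ to $\coprod_x\widetilde M_2(k(x))$, where $x$ runs through the closed points of $C'$, sends $[g]_2\otimes f$ to $(\ord_x(f)[g(x)]_2)_x$. Here $[0]_2=[1]_2=[\infty]_2=0$.
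\end{notation}

Fix a branch of the logarithm with $\log p\in K$. With Coleman's dilogarithm $\Li_2$, put
\[
\Ltwo(z)=\Li_2(z)+\log z\log(1-z),\qquad D(z)=\Li_2(z)+\tfrac12\log z\log(1-z),
\]
and $D(0)=D(1)=D(\infty)=0$. (In \cite{BdJ12}, $D$ is called $\textup{L}_{\textup{mod},2}$.) For a Coleman form $\theta$ with primitive $G$ we write $\int_{(f)}\theta=\sum_y\ord_y(f)G(y)$. Here $y$ runs through $C(\Cp)$, and $G(y)$ is the constant term of $G$ at $y$; see Section~\ref{sec:end}. We write $F_\omega$ for a Coleman primitive of $\omega$, taken Galois equivariant over $K$ when $\omega$ is holomorphic.

The main theorem is the following \cite[Theorem~1.9]{BdJ12}.

\begin{theorem}\label{thm1}
Let $\omega$ be a holomorphic form on $C$.
\begin{enumerate}
\item There is a linear map $\Psi_\omega:M_2(\O)\otimes\OQ\to K$ with
\[
\Psi_\omega([g]_2\otimes f)=2\int_{(f)}\Ltwo(g)\,\omega,
\]
and it induces a map on $H^2(\M(\O))$.
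\item In the situation of Notation~\ref{nf}, let $\alpha'\in H^2(\M(\O'))$ satisfy $\partial_1\alpha'=0$. Exactly one $\beta'\in\K43(\CC')$ has the same image as $\alpha'$ in $\K43(\O')/\K32(k)\cup\O_\Q^{\prime*}$. If $\alpha$ and $\beta$ are obtained from $\alpha'$ and $\beta'$ by base change to $R$, then
\[
\reg(\beta)\cup\omega=\Psi_\omega(\alpha).
\]
\end{enumerate}
\end{theorem}

We also prove its three companions \cite[Theorems~1.11--1.13]{BdJ12}, which need no number field. The triple index $\pair{\ ,\ ;\ }_e$ in them is recalled in Section~\ref{sec:mon}.

\begin{theorem}\label{thm2}
For holomorphic $\omega$ there is a linear map $\Psi'_\omega:M_2(\O)\otimes\OQ\to K$ with
\[
\Psi'_\omega([g]_2\otimes f)=2\int_{(f)}\Ltwo(g)\,\omega-2\sum_y\ord_y(f)F_\omega(y)D(g(y)).
\]
It induces the map $\alpha\mapsto\reg(\alpha)\cup\omega$ on $H^2(\M(\O))$.
\end{theorem}

\begin{theorem}\label{thm3}
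For $\omega$ of the second kind on $C$ and $f,g,h\in\O^*$, put
\[
T_\omega(f,g,h)=\sum_e\pair{\log f,\log g;\int F_\omega\dlog h}_e,
\]
where $e$ runs through the ends of a wide open space on which $\omega$ is holomorphic and $f,g,h$ are invertible. Then $[g]_2\otimes f\mapsto T_\omega(f,g,1-g)$ defines a linear map $M_2(\O)\otimes\OQ\to K$, which induces $\alpha\mapsto\reg(\alpha)\cup\omega$ on $H^2(\M(\O))$.
\end{theorem}

\begin{theorem}\label{thm4}
Let $\omega$ be of the second kind on $C$.
\begin{enumerate}
\item There is a linear map $\widetilde\Psi_\omega:\widetilde M_2(\O)\otimes\OQ\to K$ with
\[
\widetilde\Psi_\omega([g]_2\otimes f)=\tfrac23T_\omega(f,g,1-g)-\tfrac23T_\omega(f,1-g,g).
\]
It induces $\alpha\mapsto\reg(\alpha)\cup\omega$ on $H^2(\tM(\O))\cong H^2(\M(\O))$.
\item If $\omega$ is holomorphic, then $\widetilde\Psi_\omega([g]_2\otimes f)$ equals
\begin{multline*}
\frac23\Big(\int_{(g)}\log(1-g)F_\omega\dlog f-\int_{(1-g)}\log(g)F_\omega\dlog f\Big)\\
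-\frac43\sum_y\ord_y(f)F_\omega(y)D(g(y)).
\end{multline*}
\end{enumerate}
\end{theorem}

\begin{remark}
In the arXiv version of \cite{BdJ12}, the last formula is printed with the two integrals interchanged and without the sum over $y$. This appears to be a slip. We prove the formula as stated here and make no claim for the printed one. The other statements are unchanged.
\end{remark}

The proof in \cite{BdJ12}, the only one we know of, starts from an explicit syntomic cocycle for $[g]_2\cup f$. It constructs the triple index case by case, proves reciprocity laws for it, and uses these to remove Frobenius from the cocycle one term at a time. The formulae for holomorphic forms then require a further case analysis of constant terms.

We replace this with two observations. First, integration along the fibres of $\PP^1\times U\to U$ is a map of complexes, with values in forms whose coefficients are polynomials in logarithms. So one integration by parts computes the regulator, without any knowledge of the Frobenius component of the cocycle for $[g]_2$ (Proposition~\ref{twist}). Second, the operator $\partial/\partial\log z$ on an end of $U$ preserves \emph{global} Coleman functions. These operators can therefore be added, to give a derivation $N$, and
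\[
T_\omega(f,g,h)=N\int F_\omega\log f\log g\dlog h .
\]
The identities we need then follow from the Leibniz rule and one weight argument.

Several ingredients are due to others. Coleman integration along the fibres was introduced in \cite[\S5]{BdJ03}, and Proposition~\ref{twist} makes precise the heuristic of \cite[\S6]{BdJ12}. Proving reciprocity by Frobenius weights, and passing from ends to points through wide open spaces of genus zero, are methods of \cite{Bes00b} and \cite[\S8]{BdJ12}, which build on \cite{CdS88}. The operator $\partial/\partial\log z$ is the usual monodromy of $p$-adic differential equations. Over $\mathbb{C}$ it is classical to obtain reciprocity laws by composing local monodromies; see \cite{Hor11} for iterated integrals.

From \cite{BdJ12} we take only definitions. We use the foundations of relative $K$-theory, Coleman integration and syntomic regulators as recalled in Sections~\ref{sec:k}--\ref{sec:reg}. For Theorem~\ref{thm1}(2) we quote the same results on number fields as \cite{BdJ12} does; they are listed in Section~\ref{sec:nf}.

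\begin{notation}
The symbol $\pm$ denotes a sign that depends only on conventions. We calculate over $\Cp$. The expressions in the theorems are invariant under continuous automorphisms of $\Cp/K$, because Coleman integration is Galois equivariant, so they lie in $K$.
\end{notation}

\section{$K$-theory}\label{sec:k}

\subsection{The map to $K_4$}
We recall the definition of \eqref{kmap}; see \cite[\S\S2--3]{dJ95}, \cite[\S3]{BdJ03} or \cite[\S2.5]{BdJ12}. Let $X=\PP^1_\O\setminus\{t=1\}$ and $\square=\{t=0,\infty\}$. Homotopy invariance and the boundary maps in relative $K$-theory give isomorphisms, compatible with products,
\[
\K43(\O)\cong\K33(X;\square)\cong\K23(X^2;\square^2).
\]
Let $\Xloc$ be the complement in $X$ of the sections $t=u$ with $u\in\O^\flat$. Any given calculation involves only finitely many of them. For $g\in\O^\flat$, the symbol $[g]_2$ is an element of $\K22(X\setminus\{t=g\};\square)$ with boundary $(1-g)^{-1}$ along $t=g$. Let $\operatorname{Symb}_2\subset\K22(\Xloc;\square)$ be spanned by the $[g]_2$ and by the products $\delta\cup v$, where $v\in\O^*$ and $\delta$ is a unit on $\Xloc$ equal to $1$ on $\square$. Then $M_2(\O)$ is the quotient of $\operatorname{Symb}_2$ by these products.

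A $2$-cocycle $\alpha$ of $\M(\O)$ can be written $\alpha=\sum_{u\in\O^\flat}x_u\otimes u$, with $x_u\in\operatorname{Symb}_2$, in such a way that $-x_u$ on $t_1=u$ and $x_u$ on $t_2=u$ form a cycle in the localization spectral sequence of $(X^2;\square^2)$. This cycle extends, over the locus where two of the divisors meet, to a class with supports in their union. Forgetting supports gives the image $\beta$ of $\alpha$ in $\K23(X^2;\square^2)\cong\K43(\O)$.

The next lemma is the analogue for $\O$ of \cite[Proposition~3.2]{dJ96}.

\begin{lemma}\label{restrict}
The image of $\beta$ in $\K33(\Xloc;\square)$ is $\pm\sum_ux_u\cup u$.
\end{lemma}

\begin{proof}
Restrict from $X^2$ to $X\times\Xloc$, so that only the divisors $t_1=u$ remain. Let $i_u:\Xloc\to X\times\Xloc$ be their inclusions. Our class with supports agrees with $-\sum i_{u*}x_u$ away from the locus where two of them meet. That locus has codimension two and is a disjoint union of copies of the special fibre $\Xloc_0$ of $\Xloc$. The difference therefore comes from copies of $\K21(\Xloc_0;\square)$. This group is zero, because $\K n1$ vanishes for $n\ge2$ on fields \cite{Sou85}, and hence on $\Xloc_0$ by localization. So $\beta$ restricts to $-\sum i_{u*}x_u$.

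By the projection formula, $i_{u*}x_u$ is the external product of $x_u$ with the class of $\{t=u\}$ in $\K01(X;\square)\cong\OQ$. That class is $u^{\pm1}$, since $(t-u)/(t-1)$ has this section as its divisor and takes the values $u$ and $1$ on $\square$; cf.\ \cite[Lemma~3.14]{dJ95}. Thus $i_{u*}x_u$ corresponds to $\pm x_u\cup u$ under $\K23(X\times\Xloc;\square^2)\cong\K33(\Xloc;\square)$.
\end{proof}

\begin{lemma}\label{symbol}
The image of $[g]_2$ in $\K22(\Xloc)$ is $\pm\frac{t-g}{t-1}\cup(1-g)$.
\end{lemma}

\begin{proof}
For the right sign, the two elements of $\K22(X\setminus\{t=g\})$ have the same boundary. They therefore differ by an element of $\K22(X)=\K22(\O)$. Both vanish at $t=\infty$, so this element is zero.
\end{proof}

\subsection{Number fields}\label{sec:nf}
In the situation of Notation~\ref{nf}, put $F'=k(C')$. We quote the following results.
\begin{enumerate}
\item[(K1)] The group $K_4$ of a number field is torsion \cite{Bor74}. So are $K_3$ and $K_4$ of a smooth proper curve over a finite field, and of its function field \cite{Har77}.
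\item[(K2)] A class in $H^2(\M(F'))$ that is killed by $\partial_1$ maps into the subgroup $\K43(C')+\K32(k)\cup F_\Q^{\prime*}$ of $\K43(F')$ \cite[Theorem~5.2]{dJ96}.
\item[(K3)] For a number field $E$, the relations among the $[a]_2$ in $\widetilde M_2(E)$ are generated by the five term relation (\cite[p.~240]{dJ95}, \cite[Lemma~5.2]{dJ00}), which $D$ satisfies \cite[\S VI]{Col82}. Hence each embedding $\sigma:E\to\Cp$ gives a linear map $[a]_2\mapsto D(\sigma a)$ on $\widetilde M_2(E)$.
\end{enumerate}

\begin{lemma}\label{beta}
The element $\beta'$ in Theorem~\ref{thm1}(2) exists and is unique.
\end{lemma}

\begin{proof}
We argue as in \cite[\S2.2]{BdJ12}. By (K1) and localization, $\K43(\CC')=\K43(C')$ injects into $\K43(\O')=\K43(F')$. Also $\K32(k)\cup k^*=0$ and $F^{\prime*}=k^*\O^{\prime*}$, so $\K32(k)\cup F_\Q^{\prime*}=\K32(k)\cup\O_\Q^{\prime*}$. Existence now follows from (K2).

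The boundary map to $\coprod_x\K32(k(x))$ kills $\K43(C')$. On $\K32(k)\otimes(F^{\prime*}/k^*)$ it is given by the divisor map and the injections $\K32(k)\to\K32(k(x))$, so it is injective there. This gives uniqueness.
\end{proof}

\section{Coleman integration}\label{sec:col}

Take a curve over $\Cp$ with good reduction, defined over a finite extension of $K$. A \emph{wide open space} $U$ is obtained by removing a closed disc of radius $r<1$ from each member of a finite non-empty set of residue discs, and letting $r$ tend to $1$. The annuli that remain of these residue discs are the \emph{ends} of $U$. A parameter $z$ on an end is always oriented like a parameter on its disc.

Let $W$ be a wide open space, or the complement of a finite non-empty set in such a curve. Let $A=A(W)$ and $\Omega^1=\Omega^1(W)$ be its analytic functions and forms. The algebra of Coleman functions is $\acol(W)=\bigcup A_n$, where $A_{-1}=0$, $A_0=A$, and $A_{n+1}$ is the $A$-module generated by $A_n$ and the primitives of forms in $A_n\Omega^1$. We use the following standard properties; see \cite{Col82}, \cite[\S2]{CdS88}, and \cite[\S1.6]{Ber07} for functoriality in general.
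\begin{enumerate}
\item[(C1)] The map $\dd:\acol\to\acol\Omega^1$ is surjective with kernel $\Cp$. For $u\in A^*$, the function $\log u$ is a primitive of $\dd u/u$.
\item[(C2)] Coleman functions pull back to Coleman functions. One that vanishes on a disc or an annulus is zero.
\item[(C3)] On an open annulus or punctured disc $e\subset W$, a Coleman function lies in the polynomial ring $A(e)[\log z]$, on which $\dd$ has kernel $\Cp$.
\item[(C4)] A wide open space $U$ admits lifts $\phi$ of the $q$-power Frobenius. For sufficiently high powers, $\phi$ preserves each end $e$, with $\phi^*\log z-q\log z\in A(e)$, and $\phi^*\log u-q\log u\in A$ for $u\in A^*$.
\item[(C5)] The residues of a form in $\Omega^1(U)$ on the ends add up to zero. The space $\Hdr(U)=\Omega^1/\dd A$ has finite dimension, and the cohomology of the complete curve is the subspace on which all residues vanish. On this subspace $\phi^*$ multiplies the cup product by $q$ and has eigenvalues of complex absolute value $q^{1/2}$. On the quotient it acts as $q$.
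\end{enumerate}

We let $\LL\subset\acol(U)$ be the $A$-algebra generated by the $\log u$ with $u\in A^*$. It is stable under $\phi^*$, and $\dd\LL\subset\LL\Omega^1$.

\section{Regulators}\label{sec:reg}

We use the coordinate $s=t/(t-1)$, in which $X$ is the affine line and $\square=\{s=0,1\}$. Since $K$-theory commutes with filtered direct limits of rings, any finite set of elements and relations from Section~\ref{sec:k} is defined over an affine open $S\subset\CC$ that meets the special fibre. In place of $\Xloc$ we then have the complement $Y\subset\mathbb{A}^1_S$ of finitely many sections $s=s_j$, with $s_j$ and $s_j-1$ units on $S$.

Write $\Omega^\bullet(S)$ and $\Omega^\bullet(Y)$ for the de Rham complexes of the weak completions \cite{MW68}, tensored with $K$. Then $\Omega^\bullet(S)\subset\Omega^\bullet(U)$ for the wide open space $U$ determined by the special fibre of $S$.

We shrink $S$ so that $\Omega^1_{S/R}$ is free on a form $\nu$, and each $s_i-s_j$ is either a unit or divisible by $\pi$. In the second case, inverting $s-s_j$ also inverts $s-s_i$ in the weak completion. So in describing $\Omega^\bullet(Y)$ we may assume that all $s_i-s_j$ with $i\ne j$ are units. Choose an $R$-linear Frobenius lift $\phi$ for $S$ that satisfies (C4) and $\phi^*s_j\equiv s_j^q$ modulo $\pi$. Extend it to $Y$ by $\phi^*s=s^q$. It preserves both components of $\square$.

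\begin{lemma}\label{pf}
Every $b\in\Omega^0(Y)$ has the form $\partial_sc+\sum_ja_j/(s-s_j)$ with $c\in\Omega^0(Y)$ and $a_j\in\Omega^0(S)$.
\end{lemma}

\begin{proof}
Put $y_j=1/(s-s_j)$, and choose generators of the coordinate ring of $S$ that include all $s_j$ and $(s_i-s_j)^{-1}$. Up to a scalar, $b=\sum_{n\ge0}\pi^nP_n$, where $P_n$ is a polynomial over $R$ in these generators, $s$ and the $y_j$, of degree at most $B(n+1)$ for some constant $B$. The substitutions
\[
sy_j=1+s_jy_j,\qquad y_iy_j=(s_i-s_j)^{-1}(y_i-y_j)\quad(i\ne j)
\]
do not raise the degree. So we may assume that each monomial involves at most one of $s,y_1,y_2,\dots$. The monomials of degree one in $y_j$ give $a_jy_j$. Integrate the others term by term with respect to $s$. This raises the degree of $P_n$ by at most one and introduces denominators of valuation $O(\log(n+2))$, so the resulting series $c$ lies in $\Omega^0(Y)$.
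\end{proof}

The relative de Rham complex is $\Omega^n(Y;\square)=\Omega^n(Y)\oplus\Omega^{n-1}(S)^2$, with
\[
\dd(\gamma,\gamma_0,\gamma_1)=(\dd\gamma,\ \gamma|_{s=0}-\dd\gamma_0,\ \gamma|_{s=1}-\dd\gamma_1).
\]
It is a right module over $\Omega^\bullet(S)$, componentwise.

\begin{proposition}\label{fibre}
There are maps $I:\Omega^n(Y;\square)\to\LL\,\Omega^{n-1}(U)$ that are right $\Omega^\bullet(S)$-linear, commute with $\phi^*$, and satisfy $I\dd=-\dd I$ and $I(0,\gamma_0,0)=\gamma_0$. For a unit $\delta$ on $Y$,
\begin{equation}\label{Ilog}
I(\dlog\delta,0,0)=\log\delta|_{s=1}-\log\delta|_{s=0}.
\end{equation}
\end{proposition}

\begin{proof}
Over each point of $C(\Cp)$ that reduces into $S$, the fibre of the weak completion of $Y$ is a wide open space in $\PP^1$. So for $b\in\Omega^0(Y)$ we can form the Coleman integral $\int_0^1b\,\dd s$ fibre by fibre. In the notation of Lemma~\ref{pf},
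\[
\int_0^1b\,\dd s=c|_{s=1}-c|_{s=0}+\sum_ja_j\log\frac{s_j-1}{s_j}.
\]
Thus the integral is the restriction of an element of $\LL$, which is unique by (C2). Extend $\int$ to $\Omega^\bullet(Y)$ by right $\Omega^\bullet(S)$-linearity, with value zero on terms without $\dd s$. It commutes with $\phi^*$, by (C2) for the map $s\mapsto s^q$ between fibres.

Let $\partial$ be the derivation dual to $\nu$, with $\partial s=0$. Then $\partial\int_0^1b\,\dd s=\int_0^1\partial b\,\dd s$. This is clear for $b=\partial_sc$, and for $b=a/(s-s_j)$ both sides equal
\[
\partial a\cdot\log\frac{s_j-1}{s_j}+a\,\partial s_j\Big(\frac1{s_j-1}-\frac1{s_j}\Big).
\]
Stokes' formula $\dd\int\gamma+\int\dd\gamma=\gamma|_{s=1}-\gamma|_{s=0}$ follows. Hence
\[
I(\gamma,\gamma_0,\gamma_1)=\int\gamma+\gamma_0-\gamma_1
\]
has the stated properties, \eqref{Ilog} being (C1) on the fibres.
\end{proof}

We now recall the modified syntomic cohomology of \cite[\S8]{Bes00a}; for the relative case see \cite[\S\S4--5 and Appendix]{BdJ03}. For $S$, $Y$ or $(Y;\square)$, the cohomology with twist $j$ is that of the mapping fibre of $1-\phi^*/q^j:F^j\Omega^\bullet\to\Omega^\bullet$, where $F^j$ consists of the forms of degree at least $j$ in each component. One takes a direct limit over the powers of $\phi$. As we handle only finitely many classes, we replace $\phi$ by a sufficiently high power. A class of degree $n$ is then represented by a pair
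\[
(w,\epsilon)\in F^j\Omega^n\oplus\Omega^{n-1},\qquad\dd w=0,\quad\dd\epsilon=(1-\phi^*/q^j)w.
\]
The Chern character $\ch$ maps $\K mj$ to the cohomology of degree $2j-m$ and twist $j$. It is compatible with pullback, products and the exact sequences of pairs. For a unit $u$ we have $\ch(u)=(\dlog u,(1-\phi^*/q)\log u)$, and for $w$ of degree $n$,
\begin{equation}\label{cup}
(w,\epsilon)\cup\ch(u)=\Big(w\wedge\dlog u,\ \epsilon\wedge\frac{\phi^*}q\dlog u+(-1)^nw\cdot\Big(1-\frac{\phi^*}q\Big)\log u\Big).
\end{equation}

For reasons of dimension, $F^3=0$ on $S$ and on $(Y;\square)$. In particular, for $\beta\in\K43(S)$ we have $\ch(\beta)=(0,\epsilon_\beta)$ with $\epsilon_\beta\in\Omega^1(S)$. The regulator of $\beta$ in $\Hdr(U)$ is
\begin{equation}\label{norm}
(1-\phi^*/q^3)^{-1}[\epsilon_\beta];
\end{equation}
see \cite[Propositions~8.6 and~10.1]{Bes00a} for this normalization.

For $x\in\K22(Y;\square)$ with $\ch(x)=(w,\epsilon)$, put $a(x)=I(w)\in\LL\Omega^1$. The form $w$ lies in $\Omega^2(Y)$ and depends only on the image of $x$ in $\K22(Y)$. If that image is a product of units $\delta\cup v$, then $w=\dlog\delta\wedge\dlog v$. By Lemma~\ref{symbol} and \eqref{Ilog}, the generators of $\operatorname{Symb}_2$ therefore satisfy
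\begin{equation}\label{avalues}
a([g]_2)=\pm\log g\dlog(1-g)=\pm\,\dd\Ltwo(g),\qquad a(\delta\cup v)=0.
\end{equation}
All that we need about $\epsilon$ is that $b=-I(\epsilon)$ satisfies
\begin{equation}\label{db}
b\in\LL,\qquad\dd b=(1-\phi^*/q^2)\,a(x).
\end{equation}

\begin{proposition}\label{twist}
Suppose that $\beta\in\K43(S)$ has image $\sum x_i\cup u_i$ in $\K33(Y;\square)$, with $x_i\in\K22(Y;\square)$ and $u_i$ units on $S$. Then
\[
\epsilon_\beta\equiv\pm\Big(1-\frac{\phi^*}{q^3}\Big)\sum_i\log(u_i)\,a(x_i)\pmod{\dd\LL}.
\]
\end{proposition}

\begin{proof}
The syntomic cohomology of $(Y;\square)$ in degree $3$ and twist $3$ is $H^2(\Omega^\bullet(Y;\square))$, and $I$ maps this to $\LL\Omega^1/\dd\LL$. The image of $\ch(\beta)$ is represented by $\pm(0,\epsilon_\beta,0)$, which goes to $\pm\epsilon_\beta$.

Now consider one term $x\cup u$. Put $a=a(x)$ and $\ell=\log u$, and let $b$ be as in \eqref{db}. By \eqref{cup}, and after adding $\dd(b\,\phi^*\ell/q)\in\dd\LL$, the class $\ch(x\cup u)$ goes to
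\begin{align*}
-b\,\frac{\dd\phi^*\ell}q+\Big(\ell-\frac{\phi^*\ell}q\Big)a
&\equiv\frac{\phi^*\ell}q\Big(a-\frac{\phi^*a}{q^2}\Big)+\Big(\ell-\frac{\phi^*\ell}q\Big)a\\
&=\ell a-\frac{\phi^*(\ell a)}{q^3}.\qedhere
\end{align*}
\end{proof}

\section{Monodromy and the triple index}\label{sec:mon}

On an oriented annulus or punctured disc $e$, let $N_e$ be the $A(e)$-linear derivation $\partial/\partial\log z$ of $A(e)[\log z]$. It acts on forms through their coefficients and commutes with $\dd$. It does not depend on the parameter, because changing $z$ changes $\log z$ by an element of $A(e)$. Reversing the orientation changes its sign. For an analytic form $\eta$ we have $N_e\int\eta=\res_e\eta$.

\begin{lemma}\label{global}
For $e\subset W$, the operator $N_e$ preserves the subalgebra $\acol(W)$ of $A(e)[\log z]$.
\end{lemma}

\begin{proof}
It is $A$-linear and kills $A_0$. Suppose that it maps $A_n$ into $\acol(W)$, and let $\dd G\in A_n\Omega^1$. Then $N_eG$ is a primitive on $e$ of the Coleman form $N_e\dd G$. By (C1) and (C3) it differs from a Coleman function by a constant.
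\end{proof}

\begin{definition}
For a wide open space $U$, let $N=N_U=\sum_eN_e$, with the sum over all ends. This is a derivation of $\acol(U)$. For a Coleman form $\theta$ with $N\theta=0$, put
\[
\rho(\theta)=N\int\theta .
\]
\end{definition}

Note that $\rho(\theta)$ is a constant, because its differential is $N\theta$. It depends linearly on $\theta$ and not on the choice of primitive. It does not change when $U$ is shrunk, since $\int\theta$ is analytic on the new ends. By (C4) we have $N\phi^*=q\phi^*N$, so
\begin{equation}\label{rhofrob}
\rho(\phi^*\theta)=q\rho(\theta).
\end{equation}
Call an $A$-submodule $M\subset\acol(U)$ \emph{null} if $NM=0$ and $\rho(M\Omega^1)=0$. A sum of null modules is null, and the residue theorem says that $A$ is null.

\begin{lemma}\label{weight}
Let $M$ be null. If $P\in\acol(U)$ satisfies $\dd P\in M\Omega^1$ and $\phi^*P-q^nP\in M$ for some $n\ge1$, then $M+AP$ is null.
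\end{lemma}

\begin{proof}
First, $NP=\rho(\dd P)=0$. For $a\in A$ we have $\rho(P\dd a)=N(aP)-\rho(a\,\dd P)=0$, so $\eta\mapsto\rho(P\eta)$ is a functional on $\Hdr(U)$. By \eqref{rhofrob},
\[
q\rho(P\eta)=\rho(\phi^*P\cdot\phi^*\eta)=q^n\rho(P\phi^*\eta).
\]
The functional thus kills the image of $\phi^*-q^{1-n}$, which is all of $\Hdr(U)$ by (C5).
\end{proof}

\begin{proposition}\label{recip}
\textup{(1)} The algebra $\LL$ is null.

\textup{(2)} If $U$ is a wide open space in $\PP^1$, then $N_U=0$.
\end{proposition}

\begin{proof}
(1) Use induction on $n$ and Lemma~\ref{weight}, with $P$ a product of $n$ logarithms and $M$ the module of polynomials of lower degree in logarithms. The hypothesis on $\phi^*P$ holds by (C4).

(2) By Lemma~\ref{weight}, it suffices to show that $A_n$ is generated modulo $A_{n-1}$ by functions $P$ with $\dd P\in A_{n-1}\Omega^1$ and $\phi^*P-q^nP\in A_{n-1}$. For $n=0$ take $P=1$. If this holds for $n$, then $A_{n+1}$ is generated modulo $A_n$ by the functions $Q=\int P\eta$ with $\eta\in\Omega^1$. By (C5), $\phi^*\eta=q\eta+\dd a$ with $a\in A$. Hence
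\[
\dd(\phi^*Q-q^{n+1}Q-q^naP)=(\phi^*P-q^nP)\phi^*\eta-q^na\,\dd P\in A_{n-1}\Omega^1,
\]
so $\phi^*Q-q^{n+1}Q\in A_n$.
\end{proof}

For a point $y$, write $N_y$ for the operator attached to a small punctured disc around $y$.

\begin{corollary}\label{points}
Let $U\subset C$ be a wide open space. Let $\Sigma$ be a finite set of algebraic points in the discs removed from $C$, with at least one in each. Then $N_U=\sum_{y\in\Sigma}N_y$ on $\acol(C\setminus\Sigma)$.
\end{corollary}

\begin{proof}
Blowing up the model until the points of $\Sigma$ have distinct reductions attaches trees of projective lines to the special fibre. Accordingly, $C\setminus\Sigma$ is glued along annuli from $U=U_0$ and wide open spaces $U_1,\dots,U_m$ of genus zero. Each such annulus is an end of two of the $U_i$, with opposite orientations. The remaining ends are punctured discs around the points of $\Sigma$. Therefore $\sum_iN_{U_i}=\sum_yN_y$ on $\acol(C\setminus\Sigma)$. For $i>0$ the operator $N_{U_i}$ is zero, by Proposition~\ref{recip}(2) and (C2).
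\end{proof}

The rest of this section serves only to match the statements of Theorems~\ref{thm3} and~\ref{thm4}. Let $F,G,H\in A(e)+\Cp\log z$. The double index $\pair{F,G}_e$ is the antisymmetric bilinear form that equals $\res_eF\dd G$ when $F\in A(e)$ \cite[\S4]{Bes00b}. For the triple index one also chooses, for each two of the three functions, primitives with $\int F\dd G+\int G\dd F=FG$, and so on. The triple index is defined in \cite[\S7]{BdJ12} as the unique function of these data that is trilinear, is symmetric in $F$ and $G$, equals $\pair{F,\int G\dd H}_e$ when $G\in A(e)$, and satisfies
\[
\pair{F,G;H}_e+\pair{F,H;G}_e+\pair{G,H;F}_e=0.
\]

\begin{lemma}\label{triple}
We have
\begin{align*}
\pair{F,G}_e&=N_e\!\int F\dd G-(N_eF)\,G,\\
\pair{F,G;H}_e&=N_e\!\int FG\dd H-(N_eF)\int G\dd H-(N_eG)\int F\dd H.
\end{align*}
Consequently $T_\omega(f,g,h)=\rho(F_\omega\log f\log g\dlog h)$.
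\end{lemma}

\begin{proof}
Since $N_eF$ and $N_eG$ are constants, the right-hand sides have differential zero, so they are constants too. Antisymmetry and the three term identity are the Leibniz rules for $N_e(FG)$ and $N_e(FGH)$. The other defining properties are immediate. In $T_\omega$ the auxiliary primitives are global Coleman integrals. So the last two terms vanish on summing over $e$, because $N\log f=N\log g=0$.
\end{proof}

\section{A formula for the regulator}

Let $U\subset C$ be a wide open space, and put $V=\Hdr(C/K)\otimes\Cp\subset\Hdr(U)$. For $\omega\in\Omega^1(U)$ we have $NF_\omega=0$ by the residue theorem. So $\rho(F_\omega\theta)$ is defined for all $\theta\in\LL\Omega^1$. Since $\LL$ is null, it does not change if we add an element of $A$ to $F_\omega$. By Poincar\'e duality there is therefore a unique linear map $\pp:\LL\Omega^1\to V$ with
\begin{equation}\label{pdef}
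[\omega]\cup\pp(\theta)=\rho(F_\omega\theta)\qquad\text{for all }[\omega]\in V.
\end{equation}

\begin{lemma}\label{proj}
The map $\pp$ kills $\dd\LL$ and commutes with $\phi^*$. On $\Omega^1(U)$ it induces the Frobenius equivariant retraction $\Hdr(U)\to V$.
\end{lemma}

\begin{proof}
For $P\in\LL$ we have $\rho(F_\omega\dd P)=N(F_\omega P)-\rho(P\omega)=0$. By \eqref{rhofrob} and (C5),
\[
\phi^*\omega\cup\pp(\phi^*\theta)=q\,\omega\cup\pp(\theta)=\phi^*\omega\cup\phi^*\pp(\theta),
\]
which gives the equivariance. If $\omega$ and $\eta$ are forms of the second kind on $C$ that are holomorphic on $U$, then $\rho(F_\omega\eta)=\sum_e\res_eF_\omega\eta=\sum_y\res_yF_\omega\eta$. This is the classical formula for $\omega\cup\eta$, so $\pp$ is the identity on $V$.
\end{proof}

\begin{theorem}\label{key}
\textup{(1)} The regulator vanishes on $\K32(\O)\cup\OQ$.

\textup{(2)} For one choice of the universal sign in \eqref{kmap}, the following holds. If $\alpha=\sum[g_i]_2\otimes f_i$ is a cocycle in $\M(\O)$ and $\omega$ is of the second kind, then
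\[
\reg(\alpha)\cup\omega=\rho(F_\omega\theta_\alpha),\qquad\text{where}\quad\theta_\alpha=\sum_i\log f_i\log g_i\dlog(1-g_i).
\]
\end{theorem}

\begin{proof}
Apply $\pp$ to Proposition~\ref{twist}. By Lemma~\ref{proj} and \eqref{norm}, and because $1-\phi^*/q^3$ is invertible on $V$, we obtain
\[
\reg(\beta)=\pm\pp\Big(\sum\log(u_i)\,a(x_i)\Big).
\]
If $\beta=\gamma\cup u$ with $\gamma\in\K32(\O)$, there is a single term $x\cup u$, in which $x$ is, up to sign, the image of $\gamma$ under the boundary map. Then $x$ maps to zero in $\K22(Y)$, so $a(x)=0$. This proves (1).

If $\beta$ is the image of $\alpha$, then Lemma~\ref{restrict} and \eqref{avalues} give $\reg(\alpha)=\pm\pp(\theta_\alpha)$. We fix the sign in \eqref{kmap} so that $\reg(\alpha)=-\pp(\theta_\alpha)$. Then (2) follows from \eqref{pdef}, as the cup product is antisymmetric.
\end{proof}

\section{End of the proofs}\label{sec:end}

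Throughout this section $\alpha=\sum[g_i]_2\otimes f_i$ is a cocycle and $h_i=1-g_i$. After multiplying $\alpha$ by an integer, we may assume that $f_i\in\O^*$. The cocycle condition reads
\begin{equation}\label{sym}
\sum h_i\otimes g_i\otimes f_i=\sum h_i\otimes f_i\otimes g_i.
\end{equation}
So we may interchange $f_i$ and $g_i$ in the sum over $i$ of any trilinear expression in $h_i$, $g_i$ and $f_i$.

\begin{proof}[Proof of Theorems~\ref{thm3} and~\ref{thm4}(1)]
As $T_\omega$ is trilinear, the two assignments factor through $(1-g)\otimes g\otimes f$ and $((1-g)\wedge g)\otimes f$ respectively, so they are well defined. Theorem~\ref{thm3} now follows from Theorem~\ref{key} and Lemma~\ref{triple}. Since $\pp$ kills $\dd(\log f\log g\log h)$,
\[
T_\omega(f,g,h)+T_\omega(f,h,g)+T_\omega(g,h,f)=0.
\]
With \eqref{sym} this gives $\sum T_\omega(f_i,h_i,g_i)=-\frac12\sum T_\omega(f_i,g_i,h_i)$. Hence $\widetilde\Psi_\omega(\alpha)=\sum T_\omega(f_i,g_i,h_i)=\reg(\alpha)\cup\omega$.
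\end{proof}

From now on $\omega$ is holomorphic. We choose $U$ and $\Sigma$ as in Corollary~\ref{points}, with $\Sigma$ containing the zeros and poles of all rational functions involved.

For a point $y$ with local parameter $z$, let $\Lambda_y$ be the ring of polynomials in $\log z$ over the germs of analytic functions at $y$. The ideal $\mm_y=z\Lambda_y$ does not depend on $z$, and is stable under $N_y$. If $G$ is congruent to a constant modulo $\mm_y$, we call that constant $G(y)$. It is the constant term of $G$ for every parameter. Termwise integration shows that every form in $\Lambda_y\dd z$ has a primitive in $\mm_y$, and hence that
\begin{equation}\label{local}
\dd G=H\,\frac{\dd z}z\ \text{ with }H\in\Lambda_y\quad\Longrightarrow\quad N_yG\equiv H\pmod{\mm_y}.
\end{equation}

\begin{lemma}\label{dilog}
Let $g\in\O^\flat$. Then $D(g)\equiv D(g(y))$ modulo $\mm_y$, and
\[
\tau_y(g)=\ord_y(g)\log(1-g)-\ord_y(1-g)\log g
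\]
lies in $\mm_y$.
\end{lemma}

\begin{proof}
The function $D$ is locally analytic away from $0$, $1$ and $\infty$. If $g(y)=0$, then $\Li_2(g)$ and $\log(1-g)$ lie in $\mm_y$, and so does $D(g)$. The cases $g(y)=1,\infty$ follow from $D(1-z)=D(1/z)=-D(z)$ \cite[\S VI]{Col82}. Finally, $\tau_y(g)$ is the logarithm of $(1-g)^{\ord_y(g)}/g^{\ord_y(1-g)}$, which is regular at $y$ with value $1$ or $-1$.
\end{proof}

In particular $\Ltwo(g)\in\Lambda_y$, so $\int\Ltwo(g)\omega$ has a value at every $y$.

\begin{proof}[Proof of Theorems~\ref{thm2} and~\ref{thm1}(1)]
By Corollary~\ref{points} and Lemma~\ref{proj},
\[
\int_{(f)}\omega=\sum_y\res_y(F_\omega\dlog f)=\rho(F_\omega\dlog f)=0.
\]
The forms $\dd\Ltwo(g)$ and $\dd D(g)$ depend linearly on $(1-g)\otimes g$. A relation $\sum n_j[g_j]_2=0$ in $M_2(\O)$ therefore makes $\sum n_j\Ltwo(g_j)$ and $\sum n_jD(g_j)$ constant. By Lemma~\ref{dilog}, its contributions to $\Psi_\omega$ and $\Psi'_\omega$ are multiples of $\int_{(f)}\omega=0$. So both maps are well defined.

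Now put $H=\int F_\omega\theta_\alpha$ and $G_i=\int\Ltwo(g_i)\omega$. By the Leibniz rule and \eqref{sym},
\[
N_y\theta_\alpha=\sum_i\big(\ord_y(f_i)\log g_i+\ord_y(g_i)\log f_i\big)\dlog h_i=2\sum_i\ord_y(f_i)\,\dd\Ltwo(g_i).
\]
Since $N_yH$ is a primitive of $F_\omega N_y\theta_\alpha$, there is a constant $c_y$ with
\begin{equation}\label{NH}
N_yH=c_y+2\sum_i\ord_y(f_i)\big(F_\omega\Ltwo(g_i)-G_i\big).
\end{equation}
We sum over $y$. The divisors of the $f_i$ have degree zero, so Theorem~\ref{key} and Corollary~\ref{points} give $\reg(\alpha)\cup\omega=\sum_yc_y$.

To find $c_y$, we reduce modulo $\mm_y$. By \eqref{local}, Lemma~\ref{dilog} and \eqref{sym} in turn,
\begin{align*}
N_yH&\equiv F_\omega(y)\sum_i\ord_y(h_i)\log f_i\log g_i\\
&\equiv F_\omega(y)\sum_i\ord_y(g_i)\log f_i\log h_i
=F_\omega(y)\sum_i\ord_y(f_i)\log g_i\log h_i.
\end{align*}
As $2\Ltwo(g_i)=2D(g_i)+\log g_i\log h_i$, comparison with \eqref{NH} yields
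\[
c_y=2\sum_i\ord_y(f_i)\big(G_i(y)-F_\omega(y)D(g_i(y))\big).
\]
Thus $\reg(\alpha)\cup\omega=\Psi'_\omega(\alpha)$ for every cocycle $\alpha$, which proves Theorem~\ref{thm2}. In particular $\Psi'_\omega$ kills the coboundaries $[g]_2\otimes g$. On these $\Psi_\omega=\Psi'_\omega$, because $D(0)=D(\infty)=0$. This proves Theorem~\ref{thm1}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}(2)]
Lemma~\ref{beta} provides $\beta'$. Since $\K32(k)=\K32(R')$, the images of $\beta$ and $\alpha$ in $\K43(\O)$ differ by an element of $\K32(\O)\cup\OQ$. By Theorems~\ref{key}(1) and~\ref{thm2}, $\reg(\beta)\cup\omega=\Psi'_\omega(\alpha)$.

Write $\alpha'=\sum[g_i]_2\otimes f_i$. A zero or pole $y$ of some $f_i$ lies over a closed point $x$ of $C'$, and it determines an embedding $k(x)\to\Cp$. Applying (K3) to the component of $\partial_1\alpha'=0$ at $x$ gives $\sum_i\ord_y(f_i)D(g_i(y))=0$. Hence $\Psi'_\omega(\alpha)=\Psi_\omega(\alpha)$.
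\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}(2)]
We have $2\,\dd D(g)=\log g\dlog(1-g)-\log(1-g)\dlog g$. By \eqref{avalues} and \eqref{db}, $\phi^*D(g)-q^2D(g)$ lies in $\LL$ for $U$ small enough. Lemma~\ref{weight}, applied with $P=D(g)$ and then with $P=D(g)\log f$, shows that $\LL+AD(g)+AD(g)\log f$ is null. In particular $N(F_\omega D(g)\log f)=0$ and $\rho(D(g)\log f\cdot\omega)=0$. With Lemma~\ref{triple} this gives
\[
\widetilde\Psi_\omega([g]_2\otimes f)=\tfrac43\rho\big(F_\omega\log f\,\dd D(g)\big)=-\tfrac43\rho\big(F_\omega D(g)\dlog f\big).
\]
We have $2N_yD(g)=\tau_y(g)$, since both sides lie in $\mm_y$ and have the same differential. Fix the two primitives in the statement of the theorem, and put
\[
E_y=\ord_y(g)\int\log(1-g)F_\omega\dlog f-\ord_y(1-g)\int\log(g)F_\omega\dlog f.
\]
Then $\dd E_y=\tau_y(g)F_\omega\dlog f$ lies in $\Lambda_y\dd z$, so $E_y(y)$ is defined. The difference of integrals in the theorem is $\sum_yE_y(y)$. By \eqref{local},
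\[
N_y\int F_\omega D(g)\dlog f=\tfrac12\big(E_y-E_y(y)\big)+\ord_y(f)F_\omega(y)D(g(y)).
\]
Summing over $y$, and using $\sum_yE_y=0$ and Corollary~\ref{points}, we obtain the formula.
\end{proof}

\begin{thebibliography}{CdS88}

\bibitem[Ber07]{Ber07} V.~G. Berkovich, \emph{Integration of one-forms on $p$-adic analytic spaces}, Ann. of Math. Stud. 162, Princeton University Press, 2007.

\bibitem[Bes00a]{Bes00a} A. Besser, \emph{Syntomic regulators and $p$-adic integration I: rigid syntomic regulators}, Israel J. Math. 120 (2000), 291--334.

\bibitem[Bes00b]{Bes00b} A. Besser, \emph{Syntomic regulators and $p$-adic integration II: $K_2$ of curves}, Israel J. Math. 120 (2000), 335--359.

\bibitem[BdJ03]{BdJ03} A. Besser and R. de Jeu, \emph{The syntomic regulator for the $K$-theory of fields}, Ann. Sci. \'Ecole Norm. Sup. (4) 36 (2003), 867--924.

\bibitem[BdJ12]{BdJ12} A. Besser and R. de Jeu, \emph{The syntomic regulator for $K_4$ of curves}, Pacific J. Math. 260 (2012), 305--380. Our references are to the version arXiv:1208.0516.

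\bibitem[Bor74]{Bor74} A. Borel, \emph{Stable real cohomology of arithmetic groups}, Ann. Sci. \'Ecole Norm. Sup. (4) 7 (1974), 235--272.

\bibitem[Col82]{Col82} R. Coleman, \emph{Dilogarithms, regulators and $p$-adic $L$-functions}, Invent. Math. 69 (1982), 171--208.

\bibitem[CdS88]{CdS88} R. Coleman and E. de Shalit, \emph{$p$-adic regulators on curves and special values of $p$-adic $L$-functions}, Invent. Math. 93 (1988), 239--266.

\bibitem[Har77]{Har77} G. Harder, \emph{Die Kohomologie $S$-arithmetischer Gruppen \"uber Funktionenk\"orpern}, Invent. Math. 42 (1977), 135--175.

\bibitem[Hor11]{Hor11} I. Horozov, \emph{Non-abelian reciprocity laws on a Riemann surface}, Int. Math. Res. Not. (2011), 2469--2495.

\bibitem[dJ95]{dJ95} R. de Jeu, \emph{Zagier's conjecture and wedge complexes in algebraic $K$-theory}, Compositio Math. 96 (1995), 197--247.

\bibitem[dJ96]{dJ96} R. de Jeu, \emph{On $K_4^{(3)}$ of curves over number fields}, Invent. Math. 125 (1996), 523--556.

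\bibitem[dJ00]{dJ00} R. de Jeu, \emph{Towards regulator formulae for the $K$-theory of curves over number fields}, Compositio Math. 124 (2000), 137--194.

\bibitem[MW68]{MW68} P. Monsky and G. Washnitzer, \emph{Formal cohomology I}, Ann. of Math. (2) 88 (1968), 181--217.

\bibitem[Sou85]{Sou85} C. Soul\'e, \emph{Op\'erations en $K$-th\'eorie alg\'ebrique}, Canad. J. Math. 37 (1985), 488--550.

\end{thebibliography}

\end{document}
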